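# A Causal and Ghost-Free Lagrangian for Any Spin in a Constant Electromagnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second order wave equation of a massive charged field transforming in $(j,0)$ is shown to follow, for every spin $j$, from a real, local and covariant Lagrangian in four dimensions. The result is exact in any constant electromagnetic field whose two invariants lie below a spin dependent bound, and it holds if and only if the gyromagnetic factor is $g=2$. The Lagrangian propagates precisely $2j+1$ polarizations, causally, and without negative norms at any energy. This removes the parity doubling of the second order $(j,0)\oplus(0,j)$ formalism. The Lagrangian is obtained by an existence proof, based on a factorization in the complex plane of a Casimir invariant.

## 1. Introduction

Charged massive particles of high spin are abundant among hadrons and nuclei. Fierz and Pauli [1] proposed to secure the consistency of their electromagnetic interactions by deriving all field equations from a Lagrangian. The resulting theories turned out to admit negative norms [2] and superluminal propagation [3], already in a constant external field. In four dimensions this problem has, to our knowledge, been solved for an isolated particle only up to spin $3/2$.

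Here we solve it for every spin, for constant fields with small invariants, starting from the second order pure-spin equations of Kirchbach and Banda Guzmán [4]. Section 2 reviews the available methods, section 3 states and proves the result, and section 4 summarizes it and its limits.

## 2. The available methods for charged high-spin fields and their problems

### 2.1. Symmetric tensors and tensor-spinors. The Fierz-Pauli and string frameworks

For spin $3/2$ in a constant field, a causal Lagrangian was constructed by Porrati and Rahman [5], and a closed-form action by Delplanque and Skvortsov [6]. Open strings provide causal equations for every integer spin, but their Lagrangians are consistent only in 26 dimensions [7, 8]. The four-dimensional versions contain additional particles of lower spin [9].

For general spin there are Lagrangians valid to first or second order in the field strength [10]. There are also actions that preserve the number of degrees of freedom through an infinite series of higher derivative terms [11].

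### 2.2. Pure-spin $(j,0)\oplus(0,j)$ spaces. The second order framework

We use the signature $(+,-,-,-)$ and $\pi_\mu=i\partial_\mu-eA_\mu$, so that $[\pi_\mu,\pi_\nu]=-ieF_{\mu\nu}$. The matrix $F^\mu{}_\nu$ belongs to the Lorentz algebra, and $\rho(F)$ denotes its action in a given representation. Put

$$L_g=\pi^2-ige\,\rho(F)-m^2 .\tag{1}$$

In [4], static projectors isolate $\phi\in(j,0)$ and $\chi\in(0,j)$ inside a tensor or tensor-spinor. In these components the gauged second order Lagrangian takes the form

$$\mathcal L=\chi^\dagger L_g\phi+\phi^\dagger L_g\chi\tag{2}$$

(see also [12]). It is causal. However, its conserved charge pairs $\phi$ with $\chi$. There are therefore $2(2j+1)$ polarizations, and half of them have negative norm.

For free fields the physical half is selected by the Joos-Weinberg relation $\chi=\Pi_0\phi$, with $\Pi_0$ of degree $2j$ in the momentum [13]. A recent analysis of (2) leaves a covariant selection in an external field open, even for $j=3/2$ [14].

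### 2.3. The $(j,0)$ space alone. The chiral framework

Ochirov and Skvortsov [15] keep only fields in $(j,0)$. The counting of states is then correct, but the action is not real. The couplings that restore parity and CPT at arbitrary spin are known through quartic order in the fields [16].

What is missing is a description of any spin, exact in the external field, which has

- a real covariant Lagrangian with finitely many fields and derivatives,
- one causal second order equation for $2j+1$ components as its entire dynamical content,
- no states of negative norm.

## 3. Progress in deriving the $(j,0)$ equation from a real Lagrangian. The factorization method

**Theorem.** *Let $j\geq1$, $m>0$ and $V=(j,0)$. There exist a finite dimensional Lorentz representation $V'$, a number $\kappa_j>0$, and covariant operators $H$, $X$, $X^{-1}$ for the multiplet $\Phi=(\phi,\phi')\in V\oplus V'$, with the following properties. The operators are polynomials in $\pi_\mu$ and $F_{\mu\nu}$, with coefficients analytic in the invariants of $F$ for*

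$$|e^2F_{\mu\nu}F^{\mu\nu}|<\kappa_jm^4,\qquad |e^2F_{\mu\nu}\tilde F^{\mu\nu}|<\kappa_jm^4 .\tag{3}$$

*For every constant $F$ in this domain:*

*(i) One has*

$$H=H^\dagger=X\begin{pmatrix}L_2&0\\0&1\end{pmatrix}.\tag{4}$$

*Thus the field equations of the real action $\int\Phi^\dagger H\Phi$ are exactly $L_2\phi=0$ and $\phi'=0$.*

*(ii) The propagation is causal.*

*(iii) In every mode sector (defined in section 3.7) the conserved charge is positive definite for half-integer $j$. For integer $j$ it is a positive definite matrix times the charge of a scalar field.*

*For real $g\neq2$ and $e\,\mathbf E\cdot\mathbf B\neq0$, no covariant operators obey (4) with $L_g$ in place of $L_2$.*

The domain (3) contains all null fields and places no bound on the energy of the particle. Statement (ii) follows from (i). Indeed, the principal part of $L_2$ is the wave operator, so its retarded Green function $\Delta_{\rm ret}$ is supported in the forward light cone. The same then holds for the Green function $\mathrm{diag}(\Delta_{\rm ret},1)X^{-1}$ of $H$.

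Spin one illustrates the strategy. A four-vector with a Klein-Gordon Lagrangian carries spin one and a spin-zero ghost. After adding an ordinary scalar, the two unwanted modes have opposite norms and can be cancelled.

For higher spins, the non-commutativity of the $\pi_\mu$ spoils such a pairing. Repairing it order by order produces a power series in a second order operator $T$, which is not local. We shall construct a second solution near $T=\infty$ and glue the two into a polynomial.

The gluing is modelled on classical arguments for bundles on the affine line [17], and the cancellation is a form of Witt's reduction of Hermitian forms. Module theory was applied to the auxiliary fields of free wave equations in [18].

### 3.1. Covariant operators in a constant field and their two Casimir invariants

Set $m=1$ and write $eF=\varepsilon G$, with $\varepsilon$ a real parameter to be fixed at the end. Put

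$$s_1=G_{\mu\nu}G^{\mu\nu},\qquad s_2=G_{\mu\nu}\tilde G^{\mu\nu},\qquad u=(\varepsilon,s_1,s_2),$$

and let $\mathcal O$ be the ring of convergent power series in $u$. At $u=0$ the $\pi_\mu$ commute, while $G$ is null but need not vanish.

An *operator* $A:U\to U'$ between finite dimensional representations is a matrix polynomial in $G$ and $\pi$, with coefficients in $\mathcal O$, such that

$$A(\Lambda G\Lambda^{-1},\Lambda\pi)=\rho_{U'}(\Lambda)\,A(G,\pi)\,\rho_U(\Lambda)^{-1}\tag{5}$$

for all $\Lambda\in SL(2,\mathbb C)$. Its order, $\operatorname{ord}A$, is its degree in $\pi$. We write $U^\dagger$ for the representation with generators $-\rho_U^\dagger$, so that $V^\dagger=(0,j)$. A *form* on $U$ is a formally self-adjoint operator $U\to U^\dagger$.

On every representation define

$$K=\pi^2-2i\varepsilon\rho(G),\qquad T=\pi\cdot G^2\pi-2i\varepsilon\rho(G^3),\qquad L=K-1=L_2 .\tag{6}$$

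The adjoints of $K$ and $T$ on $U$ are $K$ and $T$ on $U^\dagger$.

**Lemma 1.** *$K$ and $T$ commute with all operators. The operators $U\to U'$ form a free $\mathcal O[K,T]$-module with a finite basis $b_i$, and*

$$\operatorname{ord}\sum_i c_i(K,T)\,b_i=\max_i\,(2\deg c_i+\operatorname{ord}b_i).$$

*Proof.* For $M=1$ or $M=G^2$ one has $[\pi\cdot M\pi,\pi^\mu]=2i\varepsilon(GM\pi)^\mu$. The matrix $GM$ is a Lorentz generator that fixes $G$. Hence (5) gives

$$[\pi\cdot M\pi,A]=2i\varepsilon\big(\rho_{U'}(GM)A-A\rho_U(GM)\big),$$

which is the first claim. (For $K$, this property also underlies the string equations of [8].)

Now replace $\pi$ by a commuting vector $p$. The complexified group $SL_2\times SL_2$ acts on $p$ and on the chiral parts $f,\bar f$ of $G$. The invariants of the first factor are generated by $f^2$, $p^2$, and the components of the dotted symmetric spinors $\bar f$ and $pfp$. Since $(pfp)^2\propto f^2(p^2)^2$, the invariants of the whole group are generated by $s_1$, $s_2$, $p^2$ and $\tau=p\cdot G^2p$.

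The set $s_1=s_2=p^2=0$ is a product of three irreducible cones and has dimension seven. The function $\tau$ does not vanish identically on it. Thus the four invariants cut out a set of codimension four and form a regular sequence.

Consequently the polynomial ring, and each module of covariants, is free over the invariants. The modules of covariants have finite homogeneous bases by Hilbert's theorem. Let $b_i$ be the symmetric orderings of such a basis. The leading symbols of $K$ and $T$ are $p^2$ and $\tau$, so induction on the order completes the proof. ∎

We write $\equiv$ for equality modulo $L$, or *on shell*. On-shell operators form free $\mathcal O[T]$-modules with the same bases $b_i$, and we define their order by the same formula.

### 3.2. A parent theory in which the unwanted spins occur in pairs of opposite norm

Call a form $\Omega$ on $U$ *admissible* if, for some $U'$, there is a form $H=X\,\mathrm{diag}(L,1)$ on $U\oplus U'$ with $X$ invertible and $X_{11}\equiv\Omega$. Statement (i) asks for an admissible form on $V$.

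Let $\mathcal T_k=(k/2,k/2)$ be the space of symmetric traceless tensors of rank $k$. Let $\eta_k$ be its invariant Hermitian form, normalized to be positive on spin $k$. The nonzero components of the spin-$l$ part have $l$ spatial indices modulo two. Hence $\eta_k$ has the sign $(-1)^{k-l}$ on spin $l=0,\dots,k$.

For integer $j$ take

$$W=\mathcal T_j\oplus\mathcal T_{j-1},\qquad \Omega=\eta_j\oplus\eta_{j-1},\qquad H=\Omega L .\tag{7}$$

For $j=k+\frac12$, let $\bar P:(\frac12,0)\to(0,\frac12)$ and $P:(0,\frac12)\to(\frac12,0)$ be the Hermitian chiral blocks of $\gamma\cdot\pi$. Take $W=(\frac12,0)\otimes\mathcal T_k$ and $\Omega=\eta_k\bar P$. On $W\oplus\big[(0,\frac12)\otimes\mathcal T_k\big]$ put

$$H=\eta_k\begin{pmatrix}\bar PL&L\\L&P\end{pmatrix}=\eta_k\begin{pmatrix}\bar P&L\\1&P\end{pmatrix}\begin{pmatrix}L&0\\0&1\end{pmatrix}.\tag{8}$$

Squaring the Dirac operator gives $\bar PP-L=\mu$ and $P\bar P-L=\mu$, where $\mu=1+2i\varepsilon\rho_{\mathcal T_k}(G)$. The determinant of $\mu$ is a unit of $\mathcal O$. Therefore the middle matrix in (8) is invertible, and $\Omega^{-1}\equiv\mu^{-1}P\eta_k^{-1}$.

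In both cases $\Omega$ is admissible and invertible on shell, with $\operatorname{ord}\Omega+\operatorname{ord}\Omega^{-1}\le2$.

For a free particle at rest, $W$ contains spin $j$ once, and $\Omega$ is positive on it. Each spin $l=j-1,j-2,\dots\ge0$ occurs twice, with opposite signs. Let $Y=\bigoplus_l(l,0)$ be the sum over these lower spins, and let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ be the natural form on $Y\oplus Y^\dagger$.

The complex mass shell is $(SL_2\times SL_2)/SL_2$. Evaluation at rest therefore identifies covariant polynomials in $p$, modulo $p^2-1$, with rotationally invariant matrices. It follows that there is a $G$-independent operator $Z_0:Y\oplus Y^\dagger\oplus V\to W$ which at $u=0$ is invertible on shell and obeys

$$Z_0^\dagger\,\Omega\,Z_0\equiv J\oplus\Pi_0\qquad(u=0).\tag{9}$$

Here $\Pi_0$ is the Joos-Weinberg form, the $2j$-th symmetric power of $\bar P$. For $u\ne0$, both $Z_0$ and $\Pi_0$ are understood in symmetric ordering.

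Our aim is to extend (9) to small $u$. We shall repeatedly use the following fact. If $\Omega_1,\Omega_2$ are forms with $\Omega_1^{-1}\Omega_2$ close to $1$, then the binomial series

$$r=(\Omega_1^{-1}\Omega_2)^{1/2}\quad\text{satisfies}\quad r^\dagger\Omega_1r=\Omega_1r^2=\Omega_2 .\tag{10}$$

### 3.3. Reduction of the operators to ordinary matrices at large $T$

Throughout sections 3.3–3.5 all operators are on shell. Put $z=1/T$, and let $\mathcal R$ be the ring of convergent power series in $(u,z)$. We allow coefficients in $\mathcal R[T]$, with $\operatorname{ord}z=-2$. Complex conjugation treats $u$ and $T$ as real.

**Lemma 2.** *The operators between any two of $V,Y,W,V^\dagger,Y^\dagger,W^\dagger$ can be identified, $\mathcal R[T]$-linearly, with all matrices over $\mathcal R[T]$ of the corresponding size. Products become matrix products, adjoints become Hermitian conjugates, and $\Omega$ becomes a matrix $D$ that does not depend on $u$.*

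*Proof.* For integer $j$, treat the two summands of $W$, and of $W^\dagger$, as separate spaces. Each space $U$ is then a sum of representations $(a,b)$ with a common value $w(U)\in\{0,1\}$ of $2a$ modulo two.

The element $(-1,1)\in SL_2\times SL_2$ reverses $p$ and fixes $G$. Hence, for operators $U\to U'$, the numbers $n_i=\frac12(\operatorname{ord}b_i-w(U')+w(U))$ are integers. Call $A$ *bounded* if $\operatorname{ord}A\le w(U')-w(U)$. The bounded operators on the direct sum of all the spaces form an algebra $\mathcal A$, free over $\mathcal R$ with basis $z^{n_i}b_i$.

At $u=z=0$ only the leading symbols survive in its multiplication table. The resulting algebra is that of the covariants on

$$\Sigma=\{s_1=s_2=p^2=0,\ \tau=1\}.$$

On $\Sigma$ each of $f,\bar f,p$ is a nonzero, hence smooth, point of its cone. Since $\tau$ is homogeneous in $p$, the four equations have independent differentials there.

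Write $f=o\otimes o$, $\bar f=\tilde o\otimes\tilde o$ and $p=\zeta\otimes\tilde\zeta$. Then $\tau=c\,(o\wedge\zeta)^2(\tilde o\wedge\tilde\zeta)^2$ with a constant $c\neq0$. By rescaling $\zeta,\tilde\zeta$ oppositely and choosing the sign of $\tilde o$, we may give both brackets fixed values. So $\Sigma$ is a single orbit, with stabilizer $\pm(1,1)$. This stabilizer acts by a common sign on all our spaces. Evaluation at one point thus identifies the covariants on $\Sigma$ with a full matrix algebra.

A finite free algebra over a Henselian local ring, such as $\mathcal R$, is a full matrix algebra if its residue algebra is one [19]. Choose its matrix units compatible with the direct sum, and let $\nu$ be a diagonal unit acting in $V$. We obtain bounded isomorphisms $\beta_U:(\operatorname{im}\nu)^{\dim U}\to U$ with bounded inverses, which serve as frames.

The adjoint $\nu^\dagger$ is again a bounded idempotent of rank one. If $\omega$ generates the rank-one module $\nu^\dagger\mathcal A\nu$, then so does one of $\omega+\omega^\dagger$ and $i(\omega-\omega^\dagger)$. We may therefore take $\omega=\omega^\dagger$. On $V^\dagger,Y^\dagger,W^\dagger$ use the dual frames $(\beta_U^{-1})^\dagger\omega$. Adjoints then become Hermitian conjugates.

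Let $h$ be the matrix of $\Omega$ on $W$, or on one of its two summands. The orders of a frame and of its inverse add up to at most zero, so $\deg_Th+\deg_Th^{-1}\le1$. After extracting a power of $T$, both $h$ and $zh^{-1}$ have entries in $\mathcal R$.

Splitting off a maximal block invertible over $\mathcal R$ makes $h$ congruent to $h_0\oplus h_1$, with $h_1=0$ at the origin. The matrix $y=zh_1^{-1}$ has entries in $\mathcal R$. Differentiating $h_1y=z$ with respect to $z$ at the origin shows that $y$ is invertible over $\mathcal R$. Hence $h_1=zy^{-1}$. By (10), $h_0$ and $y^{-1}$ are congruent to their values at the origin. Absorbing these congruences in the frames gives $D$. ∎

### 3.4. Factorization on a circle in the complex $T$ plane

Let $\mathcal B$ be the Banach algebra of Laurent series $\sum c_nT^n$ with $\sum|c_n|R^n<\infty$. Let $\mathcal B_+$ and $\mathcal B_-$ be its parts with $n\ge0$ and $n\le0$. We take $R$ so large that the finitely many series in $z$ chosen in sections 3.3–3.5 converge for $|z|\le2/R$. The parameter $u$ is taken small afterwards.

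Consider operators $\sum c_ib_i$ whose coefficients are analytic functions of $u$ with values in $\mathcal B$. Call such an operator *inner* if the values lie in $\mathcal B_+$, and *outer* if they lie in $T^d\mathcal B_-$ for some fixed $d$. Both classes are closed under products and adjoints. An operator is outer exactly when its matrix is. An operator that is both inner and outer is polynomial in $T$, and hence is a differential operator.

**Lemma 3.** *Let $\gamma$ be an operator on $V$ with coefficients in $\mathcal B$, equal to $1$ at $u=0$. For small $u$ one has $\gamma=\gamma_-\gamma_+$, where $\gamma_-^{\pm1}$ are outer, $\gamma_+^{\pm1}$ are inner, and $\gamma_\pm=1$ at $u=0$. The same holds on $W$ for unitary $\gamma$, meaning $\gamma^\dagger\Omega\gamma=\Omega$, with unitary factors.*

*Proof.* We begin with the unitary case. Put $a^*=\Omega^{-1}a^\dagger\Omega$. By Lemma 2, the matrices over $\mathcal B$ with $a^*=-a$ form a real Banach space $\mathfrak g$ that does not depend on $u$. Let $\mathfrak g_-$ consist of its elements with entries in $\mathcal B_-$. Let $\mathfrak g_+$ consist of those which represent inner operators at $u=0$.

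Work first at $u=0$. Choose $d$ so that the matrices of all $T^{-d}b_i$ and $T^{-d}b_i^*$ contain no positive powers of $T$. Split the coefficients of $a\in\mathfrak g$ into the powers $n\ge0$, $-d\le n<0$ and $n<-d$. Applying $a\mapsto\frac12(a-a^*)$ to each piece gives

$$\mathfrak g=\mathfrak g_++\mathfrak f+\mathfrak g_- .\tag{11}$$

The space $\mathfrak f$ is finite dimensional and independent of $R$. It consists of matrices over the field $\mathbb K$ of convergent Laurent series in $z$ with finitely many negative powers.

Exponentials of elements of $\mathfrak f$ need not be outer, so we replace them by nilpotent elements. Over $\mathbb K$, every $a=-a^*$ equals $ihD$ with $h$ Hermitian. If $v^\dagger Dv=0$, then $\xi=ivv^\dagger D$ obeys $\xi^*=-\xi$ and $\xi^2=0$. Nonzero vectors of this kind exist by (9), because $Y\ne0$.

Let $\mathbb K_0$ be the real subfield of $\mathbb K$. Every $\mathbb K_0$-linear functional of $h$ has the form $\operatorname{tr}(hD')$ with $D'$ Hermitian. If it annihilates all these $vv^\dagger$, then $v^\dagger D'v$ vanishes on the null cone of $D$. This cone is a nondegenerate isotropic quadric in at least four variables over $\mathbb K_0$, so it is irreducible and its rational points are Zariski dense. Therefore $D'$ is proportional to $D$. The $\xi$ thus span all traceless $a=-a^*$ over $\mathbb K_0$.

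Multiples of the identity in $\mathfrak g$ already lie in $\mathfrak g_++\mathfrak g_-$. We can therefore replace $\mathfrak f$ in (11) by the real span of finitely many $\xi_\alpha$ with $\xi_\alpha^*=-\xi_\alpha$ and $\xi_\alpha^2=0$. For real $c_\alpha$, the matrices $1+c_\alpha\xi_\alpha$ are unitary and outer, with outer inverses.

For $a_+\in\mathfrak g_+$, keep its coefficients in the basis $b_i$ fixed as $u$ varies, and put $a_+(u)=\frac12(a_+-a_+^*)$. This operator is inner. Consider the real analytic map

$$(u;a_-,c,a_+)\longmapsto\log\Big(e^{a_-}\prod_\alpha(1+c_\alpha\xi_\alpha)\;e^{a_+(u)}\Big)\in\mathfrak g .\tag{12}$$

Its derivative at the origin in the last three variables is $a_-+\sum c_\alpha\xi_\alpha+a_+$, which is onto. Its kernel is finite dimensional, because there $a_+$ is a polynomial in $T$ of bounded degree.

Restrict (12) to a closed complement of this kernel. The analytic implicit function theorem gives $a_-,c,a_+$, analytic in $u$ and zero at $u=0$, for which (12) equals $\log\gamma$. Take $\gamma_+=e^{a_+(u)}$, and let $\gamma_-$ be the product of the other factors.

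On $V$, omit the condition $a^*=-a$. Traceless matrices are again spanned by matrices of square zero, namely the off-diagonal matrix units and the blocks $\left(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right)$. The rest is unchanged. ∎

### 3.5. Exact separation of spin $j$ by differential operators

**Proposition.** *There are on-shell invertible differential operators $Z$ and $\Pi=\Pi^\dagger$, equal to $Z_0$ and $\Pi_0$ at $u=0$, such that for small $u$*

$$Z^\dagger\,\Omega\,Z\equiv J\oplus\Pi .\tag{13}$$

*Proof.* For small $u$, Neumann series provide inner inverses of $Z_0$ and $\Pi_0$. Apply (10) to $Z_0^\dagger\Omega Z_0$ and $J\oplus\Pi_0$. This gives an inner operator $Z_{\rm in}=Z_0r$, with inner inverse, such that

$$Z_{\rm in}^\dagger\Omega Z_{\rm in}=J\oplus\Pi_0 .$$

Next take the matrices of $Z_0$ and $\Pi_0$ at $u=0$. Let $Z_{\rm out}$ and $\Pi_{\rm out}$ be the operators which have these same matrices for all $u$. They and their inverses are outer. The matrices of $\Omega$ and $J$ do not depend on $u$, so (9) gives

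$$Z_{\rm out}^\dagger\Omega Z_{\rm out}=J\oplus\Pi_{\rm out}.$$

Put $\delta=(\Pi_{\rm out}^{-1}\Pi_0)^{1/2}$. By (10), the operator $\gamma=Z_{\rm out}(1\oplus\delta)Z_{\rm in}^{-1}$ is unitary. Both $\gamma$ and $\delta$ equal $1$ at $u=0$. Factor $\gamma=\gamma_-\gamma_+$ and $\delta=\delta_-\delta_+$ by Lemma 3. Then

$$Z:=\gamma_-^{-1}Z_{\rm out}(1\oplus\delta_-)=\gamma_+Z_{\rm in}(1\oplus\delta_+^{-1}).\tag{14}$$

The first expression shows that $Z^{\pm1}$ are outer, and the second that they are inner. Hence they are differential operators. The second expression also gives (13), with $\Pi=(\delta_+^{-1})^\dagger\Pi_0\delta_+^{-1}$. Finally, $\Pi^{\pm1}$ are differential operators because they are blocks of $(Z^\dagger\Omega Z)^{\pm1}$. ∎

### 3.6. Removing the paired modes from the Lagrangian

We now return off shell.

**Lemma 4.** *(a) If $\Omega$ is admissible on $W$ and $Z:U\to W$ is invertible on shell, then $Z^\dagger\Omega Z$ is admissible. (b) If $J\oplus\Pi$ is admissible, then so is $\Pi$.*

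*Proof.* (a) Write $ZZ'=1+CL$ and $Z'Z=1+C'L$. By Lemma 1, $L$ is not a zero divisor, so $CZ=ZC'$ and $Z'C=C'Z'$.

Add fields $a\in U$ and $a'\in U^\dagger$ with the Lagrangian $a^\dagger a'+a'^\dagger a$. This replaces $X$ by $X\oplus J$. If $\Psi$ is the field in $W$, substitute $(\Psi,a)=S(\psi,b)$ with $\psi\in U$, $b\in W$, where

$$S=\begin{pmatrix}Z&C\\L&Z'\end{pmatrix},\qquad S^{-1}=\begin{pmatrix}Z'&-C'\\-L&Z\end{pmatrix}.$$

One has

$$\begin{pmatrix}L&0\\0&1\end{pmatrix}S=S_1\begin{pmatrix}L&0\\0&1\end{pmatrix},\qquad S_1=\begin{pmatrix}Z&LC\\1&Z'\end{pmatrix},$$

and $S_1$ is invertible because $LC-ZZ'=-1$. Extend $S$ and $S_1$ by the identity on the remaining fields. The new kinetic operator is $S^\dagger(X\oplus J)S_1\,\mathrm{diag}(L,1)$, with $L$ acting on $\psi$ only. Its $\psi\psi$ block is $Z^\dagger X_{11}ZL$, as required.

(b) Now $H=X\,\mathrm{diag}(L,L,L,1)$ on $Y\oplus Y^\dagger\oplus V\oplus U'$. The first row of $X$ is $\equiv(0,1,0,0)$. For the first three entries this is the hypothesis. For the last, $H=H^\dagger$ gives $X_{14}=LX_{41}^\dagger$.

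From $XX^{-1}=1$ it follows that the second row of $X^{-1}$ is $\equiv(1,0,0,0)$. Put $D_1=\mathrm{diag}(L,1,1,1)$ and $D_2=\mathrm{diag}(1,L,1,1)$. All divisions by $L$ in

$$X'=D_1^{-1}XD_2,\qquad X'^{-1}=D_2^{-1}X^{-1}D_1$$

are then exact, so both are differential operators. The operator

$$H'=D_1^{-1}HD_1^{-1}=X'\,\mathrm{diag}(1,1,L,1)\tag{15}$$

is self-adjoint, and $X'_{33}=X_{33}\equiv\Pi$. ∎

By (7), (8), (13) and Lemma 4, the form $\Pi$ is admissible. Only finitely many coefficients in $\mathcal O$ occur, so they converge on a common polydisc. Fix a small $\varepsilon>0$ in it and put $G=eF/\varepsilon$. Smallness of $s_1,s_2$ becomes the condition (3). This proves (i) and (ii).

The Lagrangian can moreover be brought to first order. If $H$ has order $n\ge2$, write $H=H_0+\pi_\mu C^\mu+C^{\mu\dagger}\pi_\mu$, with $H_0$ of order zero and $\operatorname{ord}C^\mu<n$. Subtract from the Lagrangian

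$$(a_\mu-\pi_\mu\Phi)^\dagger(b^\mu-C^\mu\Phi)+\text{h.c.}$$

The new fields $a_\mu,b^\mu$ are fixed algebraically by their own equations, and the order drops by one. The step can be repeated.

### 3.7. Positivity of the norm and separation of the parity partners

For solutions $\Phi_a=(\phi_a,0)$, the Noether charge is $-i\int\Phi_1^\dagger[H,\theta]\Phi_2\,d^4x$, where $\theta(t)$ rises smoothly from $0$ to $1$ in a finite time. It is Hermitian because $H$ is. By (4) and $X_{11}\equiv\Pi$, it equals

$$Q(\phi_1,\phi_2)=\int d^3x\,\big[(\pi_0\Pi\phi_1)^\dagger\phi_2+(\Pi\phi_1)^\dagger\pi_0\phi_2\big].\tag{16}$$

At $F=0$, covariance gives $\Pi\equiv c(\varepsilon)\Pi_0$, with $c$ real and $c(0)=1$. We choose $\varepsilon$ so that $c>0$. The free charge is then positive at positive frequency, and has the sign $(-1)^{2j+1}$ at negative frequency. We follow it along the path $\lambda F$, $0\le\lambda\le1$, which stays inside (3).

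*Non-null fields.* Take $\mathbf E$ and $\mathbf B$ along the third axis, with $A_0=0$. A *sector* is defined as follows. Fix the canonical momentum along the axis. If $B=0$, fix also the transverse momentum. If $B\ne0$, fix the guiding-centre state and the label $N$ in

$$\pi_1^2+\pi_2^2-2eBS_3=|eB|(2N+1),$$

where $S_3$ is the spin along the axis. All operators preserve the sectors, by rotational covariance about that axis.

Each sector has $d$ components, where $d=2j+1$ except in the lowest $2j$ Landau levels. The components are labelled by their boost weights $\sigma$ and obey the ordinary differential equations

$$(\pi_0^2-\pi_3^2-2ieE\sigma-M^2)\,\phi_\sigma=0 .\tag{17}$$

Here $M^2=1+|eB|(2N+1)$, or $M^2=1+p_\perp^2$ if $B=0$. We decrease $\kappa_j$ so that $(2j-1)|eB|<1$, which ensures $M^2>0$.

On the Cauchy data at $t=0$, the charge is a Hermitian $2d\times2d$ matrix. It is nondegenerate for $\lambda>0$, because (16) is the Wronskian pairing of $\Pi\phi_1$ with $\phi_2$, and $\Pi$ is invertible on solutions.

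This matrix is continuous on $0\le\lambda\le1$. Indeed, higher time derivatives are eliminated by (17), and for $B\ne0$ the operators $\pi_{1,2}$ are $\sqrt\lambda$ times fixed matrices between finitely many Landau levels. At $\lambda=0$ it is the free charge restricted to $d$ spin components, which is also nondegenerate. Its signature is therefore constant. For half-integer $j$ this proves $Q>0$.

For integer $j$, note that $\pi_\pm=\pi_0\pm\pi_3$ shift $\sigma$ in (17) by one unit, in opposite directions. The products $\pi_\pm\pi_\mp$ act on solutions as constants with real part $M^2\ne0$. Powers of $\pi_\pm$ thus identify the solutions in a sector with $\mathbb C^d\otimes\mathcal S$, where $\mathcal S$ is the solution space of the scalar equation, $\sigma=0$.

By boost covariance, $\Pi$ acts on the first factor only. Moving the formally self-adjoint $\pi_\pm$ across the Wronskian gives $Q=q\otimes Q_{\rm scalar}$. The matrix $q$ is Hermitian, invertible, continuous in $\lambda$, and positive at $\lambda=0$. Hence $q>0$.

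*Null fields.* Use a plane-wave gauge, and define a sector by fixing the light-front momentum $p_+\neq0$ and the transverse momenta. The wave equation becomes a first order system in light-front time, with $2j+1$ components. On a light front, $Q=2p_+\phi_1^\dagger\Pi\phi_2$, where $\Pi$ acts as an invertible Hermitian matrix continuous in $\lambda$. The signs are again those of the free theory. This proves (iii).

The operator $\Pi$ also resolves the doubling in (2) at $g=2$. On the solutions $(\phi,\chi)$, the operators

$$\mathcal P_\pm=\frac12\begin{pmatrix}1&\pm\Pi^{-1}\\\pm\Pi&1\end{pmatrix}\tag{18}$$

are complementary projectors, and they are local and covariant. On their images, $\chi=\pm\Pi\phi$, the charge of (2) equals $\pm2Q$. Thus $\chi=\Pi\phi$ is an exact continuation of the Joos-Weinberg relation to constant fields, and it selects a physical half of the states.

### 3.8. Necessity of the value $g=2$

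Suppose that $H=H^\dagger=X\,\mathrm{diag}(L_g,1)$, with $X$ covariant and invertible. Then also $H=\mathrm{diag}(L_g,1)X^\dagger$. If $\phi\ne0$ solves $L_g\phi=0$, it follows that $X^\dagger(\phi,0)=(\chi,0)$, where $\chi\ne0$ lies in $(0,j)$ and $L_g\chi=0$.

On such solutions $K=1+i(g-2)e\rho(F)$. By Lemma 1, $K$ commutes with $X^\dagger$. For $g\ne2$, the map $\phi\mapsto\chi$ must therefore preserve the eigenvalues of $\rho(F)$.

Up to the choice of orientation, these eigenvalues are $\sigma(E+iB)$ on $(j,0)$ and $\sigma(E-iB)$ on $(0,j)$, with $\sigma=-j,\dots,j$. Take $\phi$ with $\sigma=j$. When $EB\ne0$, its eigenvalue does not occur on $(0,j)$. This contradiction completes the proof of the theorem.

## 4. Summary and conclusions

For every spin, the second order equation $(\pi^2-2ie\rho(F)-m^2)\phi=0$ on $(j,0)$ is the entire dynamical content of a real, local, covariant Lagrangian in a constant field obeying (3). The propagation is causal and there are no negative norms. No other gyromagnetic factor admits such a Lagrangian.

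Compared with [4], the second order equation and its causality are kept, while the parity partners of negative norm are removed. The static projectors of [4] can still be used to write $\phi$ as a Lorentz tensor or tensor-spinor. Compared with [5–11], the result holds at once for every spin, in four dimensions, without companion particles, with finitely many derivatives, and to all orders in $F$.

The result has three limits.

- The proof establishes existence. It gives neither closed forms for the couplings nor a value for $\kappa_j$. Some bound is unavoidable, since the lowest Landau level becomes unstable at $(2j-1)|eB|=m^2$.
- Separate invariance of the interaction terms under $P$ and $C$ has not been imposed.
- Inhomogeneous fields are not covered. There the same wave equation can develop complex energies [14], so further couplings would be needed.
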